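# Exact Verification of Probabilistic Pointer Programs

Claude

*Autonomous unpublished manuscript*

### A Treewidth Dichotomy

**Abstract.** Quantitative separation logic (QSL) verifies probabilistic pointer programs from invariants supplied by the user. We determine when such programs can be analyzed with no invariants at all. Executions form graphs, and we call the supremum of their treewidths the *width* of the program. We prove that a program has finite width if and only if one can decide which monadic second-order (MSO) properties it satisfies almost surely on all inputs.

For programs of finite width, the probability of every MSO property of infinite executions is a computable algebraic number. The same holds for finite expected runtimes and weakest preexpectations of quantities such as list lengths. Almost-sure termination and finite expected runtime on *all* input heaps are decidable. If pairs of executions on a common input also have bounded treewidth, then so are equations $\mathsf{wp}[\![c]\!](X)=Y$ over all inputs, and equivalence of in-place programs. Programs may combine loops, recursion, allocation and destructive updates on unbounded heaps.

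## 1 Introduction

Many pointer algorithms flip coins, and their specifications are numbers: the probability that memory is released, the expected length of a list, or the distribution of a tree after rebalancing. Quantitative separation logic [Batz et al. 2019] provides a calculus for such specifications. It leaves two tasks to its user, namely finding invariants and proving the resulting entailments. Moreover, invariants bound weakest preexpectations only from above. Lower bounds need further arguments [Hark et al. 2020].

We ask for which probabilistic pointer programs an algorithm can carry out the entire analysis. Three examples show what it has to cope with.

*Example 1: Exact values on all inputs.* The lossy list reversal of Batz et al. [2019] reverses a list in place and frees each cell with probability $1/2$. Using a handwritten invariant, they prove that the expected output length is at most half the input length. In fact equality holds. This is a statement about infinitely many inputs and an unbounded quantity.

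*Example 2: Irrational probabilities.* A recursive procedure grows a binary tree, making each subtree empty with probability $1/2$. A faulty garbage collector then deletes the tree, but skips each nonempty subtree it reaches with probability $p$. The program terminates almost surely, has infinite expected runtime, and leaves an empty heap with probability $1/(1+\sqrt p)$.

*Example 3: Liveness.* A server runs forever. In each round it pushes a fresh cell onto a list with probability $q$, and otherwise pops and frees a cell if there is one. The property "every allocated cell is eventually freed" has probability $1$ if $q\le 1/2$ and probability $0$ otherwise. No finite part of an execution settles it.

*Our approach.* Following Madhusudan and Parlato [2011], we regard executions as graphs and measure their treewidth. We obtain the following results.

- *A dichotomy* (Theorem 4.1). If a program has finite width, then probabilities of MSO properties and weakest preexpectations are computable algebraic numbers, or infinite. Almost-sure properties are decidable over all inputs. For *every* program of infinite width, the latter problem is undecidable.
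- *Exact specifications* (Theorem 4.2). Equations between expected values are decidable over all inputs if pairs of executions have bounded treewidth. Finite width alone suffices to decide whether a proven bound is tight.
- *Equivalence* (Theorem 4.3). Under the same condition on pairs, one can decide whether two in-place programs have the same output distribution on every input.

The proofs have three steps. First, we give every finite execution a unique tree encoding, so that sums over executions solve polynomial equations. Second, we show that on infinite executions of bounded treewidth, quantifiers over finite sets suffice. Each probability then becomes an iterated limit of such sums. Third, we sum over the inputs as well, which turns a statement about all inputs into one about the reals.

*Outline.* Section 2 defines programs and their width, and Section 3 defines specifications. Section 4 contains the decision procedures. Section 5 describes their limits, including a case that we leave open. Section 6 presents case studies, Section 7 discusses related work, and Section 8 concludes. The longer proofs are in the appendix.

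## 2 Programs and Their Execution Graphs

A *graph* has vertices labeled from a finite alphabet and finitely many edge types, each of which is a partial function on the vertices. Its treewidth is that of the underlying undirected graph. MSO formulas quantify over vertices and sets of vertices. An edge is determined by its source and type, so they can also quantify over sets of edges. Graphs are counted up to isomorphism.

### 2.1 Syntax

Fix finite sets of *fields* and *constants*, the latter containing $0$. An expression $e$ is a variable or a constant. Programs are given by

$$
\begin{aligned}
c ::={}& \mathtt{skip}\mid x:=e\mid x:=y.f\mid x.f:=e\mid x:=\mathtt{new}()\mid \mathtt{free}(x)\mid \mathtt{call}\ P(\vec e)\\
&\mid c;c\mid \mathtt{if}(b)\{c\}\,\mathtt{else}\,\{c\}\mid \mathtt{while}(b)\{c\}\mid \{c\}\,[p]\,\{c\},
\end{aligned}
$$

where $p\in(0,1)$ is rational. A program comes with finitely many global variables and mutually recursive procedures. Procedures have value parameters and local variables, the latter initialized to $0$. A guard $b$ may be any MSO sentence about the current state, for instance $e=e'$.

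### 2.2 Program states

A value is a constant or a location. A *state* consists of a valuation of the variables in scope and a finite heap of records. We view it as a graph. Its vertices are a *root* and all locations that are allocated or referenced. Variables are edges leaving the root, and fields are edges leaving allocated locations. Labels record which locations are allocated and which variables and fields hold which constants.

An *input* $\sigma$ is a state over the global variables in which every location is allocated and reachable from the root. We write $|\sigma|$ for its number of vertices.

A *precondition* $\Pi$ is given by an MSO sentence and a number $k_0$. It consists of all inputs of treewidth at most $k_0$ that satisfy the sentence. Single inputs, lists, trees and a large class of inductive separation logic predicates are of this form [Iosif et al. 2013].

### 2.3 Semantics

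A *step* executes an atomic statement, evaluates a guard, flips a coin, or enters or leaves a procedure. Allocation returns a location that was never used before, with all fields set to $0$. Reading, writing or freeing through a value that is not an allocated location is a memory fault. After termination or a fault, the program performs *idle* steps forever, labeled $\Downarrow$ or $\bot$ respectively.

An *execution* is thus an infinite sequence of steps. The probability of a finite prefix is the product of its coin probabilities, and it is always positive.

Unlike the language of Batz et al. [2019], ours has no arithmetic and never reuses addresses. The choice of fresh addresses is therefore unobservable, and each input induces a Markov chain.

**Definition 2.1 (Execution Graphs).** The *origin* of a cell is its vertex in the input or the step that allocates it. The *execution graph* consists of the input and one vertex per step, labeled by the program point and the outcome of the step. It has three further edge types:

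- $\mathsf{next}$ leads from the root to step $1$, and from step $i$ to step $i+1$;
- $\mathsf{ret}$ leads from a call to the matching return;
- $\mathsf{acc}$ leads from the origin of a cell to the first step that successfully reads, writes or frees it, from there to the second such step, and so on.

Let $V_t$ consist of the input and the first $t\ge0$ steps. The subgraphs induced by the sets $V_t$ are the *prefix graphs*. A *joint graph* of programs $(c,c')$ is the union of a prefix graph of $c$ and one of $c'$ over the same input, with disjoint steps and separate copies of the three edge types. △

Every vertex of an execution graph has at most four edges joining it to steps.

**Lemma 2.2 (Definability).** *From the programs one can construct:*

1. *an MSO formula that linearly orders every prefix graph and every joint graph;*
2. *for each MSO formula $\varphi(\vec Z)$ about states, a formula $\varphi^*(t,\vec Z)$ about prefix graphs which says that $\varphi(\vec Z)$ holds after step $t$, with locations represented by their origins;*
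3. *MSO sentences defining the prefix graphs and the joint graphs among all finite graphs.*

*Proof.* See Appendix A. ∎

### 2.4 Width

**Definition 2.3 (Width).** The *width* of $c$ on $\Pi$ is the supremum of the treewidths of its prefix graphs over inputs in $\Pi$. The *joint width* of $c$ and $c'$ on $\Pi$ is the corresponding supremum over the joint graphs of $(c,c)$, $(c,c')$ and $(c',c')$. △

Finite width bounds neither the heap, the recursion depth nor the runtime. For example, the prefix graphs of a recursive program without a heap are outerplanar, so its width is at most $2$. Section 6 gives a convenient criterion for programs with a heap.

## 3 Quantitative Specifications

### 3.1 Counting Expectations

As in QSL, an *expectation* maps states to $[0,\infty]$.

**Definition 3.1 (Counting Expectations).** A *counting expectation* is a finite sum of expectations of the form

$$
\tau\ \longmapsto\ q\cdot\sum_{\vec Z\,:\ \tau\models\varphi(\vec Z)}\ p_1^{|Z_1|}\cdots p_m^{|Z_m|},
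$$

where $\varphi$ is an MSO formula, $Z_1,\dots,Z_m$ range over sets of allocated cells, and $q,p_1,\dots,p_m$ are positive rationals. △

Examples are Iverson brackets $[\varphi]$, the number $\mathsf{size}$ of allocated records, the list length $\mathsf{len}(x,0)=[\mathsf{ls}(x,0)]\cdot\mathsf{size}$, the exponential $p^{\mathsf{size}}$, and the internal path length of a tree.

Counting expectations are closed under sums and products. They are also closed under QSL's separating conjunction whenever at most one splitting of each heap gives a nonzero product. In that case the maximum over splittings equals the sum over splittings.

### 3.2 Quantities of a Program

**Definition 3.2 (Quantities).** The *basic quantities* of $c$ are the following functions of the input.

- $\mathsf{wp}[\![c]\!](X)$, for a counting expectation $X$, is the expected value of $X$ upon termination. Faulting and diverging executions contribute $0$.
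- $\mathsf{ert}[\![c]\!]$ is the expected number of non-idle steps.
- $\Pr[c\models\varphi]$, for an MSO sentence $\varphi$, is the probability that the infinite execution graph satisfies $\varphi$.

A *quantity* of $c$ is a finite linear combination of basic quantities with positive rational coefficients. △

For programs of finite width, the events in the third item are measurable by Theorem 4.6. They include termination, memory safety, and temporal properties of heap shapes. Weakest liberal preexpectations are quantities too, since they add the probability of divergence to $\mathsf{wp}$.

## 4 Deciding Specifications

### 4.1 Main Results

**Theorem 4.1 (Dichotomy).** *Let $c$ be a program and $\Pi$ a precondition. If $c$ has finite width on $\Pi$, then for every quantity $Q$ of $c$ and every MSO sentence $\varphi$:*

1. *for $\sigma\in\Pi$, the value $Q(\sigma)$ is an algebraic number or $\infty$, and it can be computed exactly;*
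2. *it is decidable whether $Q(\sigma)<\infty$ for all $\sigma\in\Pi$;*
3. *it is decidable whether $\Pr[c\models\varphi](\sigma)=1$ for all $\sigma\in\Pi$.*

*If $c$ has infinite width on $\Pi$, then problem (3) is undecidable for this fixed $c$ and $\Pi$.*

**Theorem 4.2 (Exact Specifications).** *Let $c$ and $c'$ have finite width on $\Pi$. Let $Q$ and $Q'$ be quantities of $c$ and $c'$ that are finite on $\Pi$. Then it is decidable whether $Q=Q'$ on $\Pi$, under each of the following assumptions:*

- *(a) $c$ and $c'$ have finite joint width on $\Pi$;*
- *(b) $Q\le Q'$ on $\Pi$;*
- *(c) all fields except one fixed field hold $0$ in every input in $\Pi$.*

Taking $c'=\mathtt{skip}$ yields specifications $\mathsf{wp}[\![c]\!](X)=Y$. Case (b) decides whether a proven upper bound $Y$ is also a lower bound. Case (c) covers all inputs made of singly linked lists without data, including shared and cyclic ones.

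A program works *in place* if every location occurring in a final state belongs to the input. It may still allocate temporary cells.

**Theorem 4.3 (Equivalence).** *Let $c$ and $c'$ work in place and have finite joint width on $\Pi$. Then it is decidable whether they have the same subdistribution of final states on every input in $\Pi$.*

All algorithms are uniform in the programs and the precondition, and none needs to be told the width. This section proves the positive statements. Undecidability is proved in Section 5.

### 4.2 Summing over Graphs

Call a function $S$ with values in $[0,\infty]$ *effectively semialgebraic* if one can compute a first-order formula over the ordered field of reals that defines the relation $S(\vec w)\le u$. The first-order theory of that field is decidable, and every real it defines is algebraic [Tarski 1951].

**Theorem 4.4 (Summation).** *Let $\mathcal C$ be an MSO-definable class of finite graphs on which an MSO formula defines a linear order. Let $\mathcal C_k$ consist of its members of treewidth at most $k$. Give each label $a$ a weight $w_a>0$, and let the weight of a graph be the product of the weights of its vertices.*

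1. *One can compute an MSO sentence defining $\mathcal C_k$.*
2. *The total weight of $\mathcal C_k$ is an effectively semialgebraic function of $\vec w$.*
3. *Fix $\vec w$ and call some labels special. Suppose that for every $n$, the members of $\mathcal C_k$ with exactly $n$ special vertices have finite total weight $a_n$. Then $\sum_n a_nz^n<\infty$ for some $z>0$.*

*Proof.* See Appendix B.1. ∎

By (1), every precondition is an MSO-definable class.

**Corollary 4.5 (Checking the Width).** *For $k\ge k_0$, it is decidable whether the width, or the joint width, is at most $k$.*

*Proof.* Adding a step adds one vertex, which raises the treewidth by at most one. A counterexample with fewest steps therefore has treewidth $k+1$. Counterexamples are MSO-definable by Lemma 2.2 and Theorem 4.4(1). MSO satisfiability on graphs of treewidth at most $k+1$ is decidable [Courcelle 1990]. ∎

Our algorithms start by trying $k=k_0,k_0+1,\dots$ until this test succeeds.

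A *family* is an MSO-definable class of prefix graphs, or of joint graphs, over inputs in $\Pi$, whose vertices may carry additional marks. The weight of each label is a positive rational times a product of parameters $y_1,\dots,y_d$. We write $W(\sigma;\vec y)$ for the total weight of the members with input $\sigma$. By Lemma 2.2(1) these graphs have no nontrivial automorphisms, so every prefix and every marking is counted exactly once.

Two kinds of basic quantity need no parameters. In both, coin flips are weighted by their probabilities.

- For one summand of $X$ in Definition 3.1, take the prefixes that end with the first $\Downarrow$-step $t$, marked by all $\vec Z$ satisfying $\varphi^*(t,\vec Z)$. Give the mark $Z_i$ the weight $p_i$. This summand contributes $q\cdot W$ to $\mathsf{wp}[\![c]\!](X)$.
- For $\mathsf{ert}[\![c]\!]$, take the nonempty prefixes whose last step is not idle.

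### 4.3 Infinite Executions

In *weak* MSO, set variables range over finite sets only.

**Theorem 4.6 (Weak Quantifiers Suffice).** *Given $c$, $k$ and an MSO sentence $\varphi$, one can compute a weak MSO sentence that is equivalent to $\varphi$ on all execution graphs of $c$ whose prefix graphs have treewidth at most $k$.*

*Proof.* See Appendix B.2. ∎

We now give each weak quantifier its own random time horizon.

**Lemma 4.7 (Probabilities as Limits).** *Let $c$ have finite width on $\Pi$. For every MSO sentence $\varphi$ one can compute a family such that, for all $\sigma\in\Pi$,*

$$
\Pr[c\models\varphi](\sigma)\ =\ \lim_{y_1\uparrow1}\cdots\lim_{y_d\uparrow1}\ (1-y_1)\cdots(1-y_d)\,W(\sigma;\vec y).
$$

*For $\vec y\in(0,1)^d$, the expression under the limits lies in $[0,1]$.*

*Proof.* By Theorem 4.6 we may assume that $\varphi$ is a weak MSO sentence in prenex form, say with $d$ quantifiers. Obtain $\psi(t_1,\dots,t_d)$ by restricting the $i$-th quantifier to $V_{t_i}$. Its truth depends only on the prefix graph with $\max_i t_i$ steps. On every execution,

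$$
[\varphi]=\lim_{t_1\to\infty}\cdots\lim_{t_d\to\infty}[\psi(t_1,\dots,t_d)].\tag{$*$}
$$

Indeed, fix $t_1,\dots,t_{i-1}$ and suppose that the quantifiers after the $i$-th are already unrestricted. There are finitely many assignments to the first $i-1$ variables. For each, the restricted $i$-th quantifier agrees with the unrestricted one once $t_i$ is large, because every finite set lies in some $V_t$.

Let the family consist of the prefix graphs marked with $d$ initial segments of steps, of lengths $t_1,\dots,t_d$, such that the longest contains all steps and $\psi(\vec t\,)$ holds. Weight coin flips by their probabilities and the $i$-th mark by $y_i$. Then

$$
\prod_i(1-y_i)\cdot W(\sigma;\vec y)=\sum_{\vec t}\ \prod_i(1-y_i)\,y_i^{t_i}\cdot\Pr[\psi(\vec t\,)](\sigma).
$$

This is the probability of $\psi(\vec t\,)$ for independent geometrically distributed $t_i$. If a bounded sequence $b_t$ converges, then $(1-y)\sum_t y^tb_t$ has the same limit as $y\uparrow1$. Apply this fact and dominated convergence to $(*)$, from the innermost limit outwards. ∎

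### 4.4 Summing over Inputs

Partition the vertices of inputs into $s$ MSO-definable classes. Write $\vec z^{\,\sigma}=z_1^{n_1}\cdots z_s^{n_s}$, where $n_i$ is the size of the $i$-th class in $\sigma$. For $s=1$ this is $z^{|\sigma|}$.

**Proposition 4.8 (Generating Functions).** *Let $c,c',Q,Q'$ be as in the first two sentences of Theorem 4.2. Let $R=Q$, or let $R=Q\cdot Q'$ and assume finite joint width. One can compute a rational $\zeta>0$ such that*

$$
S_R(\vec z)=\sum_{\sigma\in\Pi}\vec z^{\,\sigma}R(\sigma)
$$

*is finite and effectively semialgebraic on $(0,\zeta]^s$.*

*Proof.* By linearity, assume that each factor of $R$ is either given by a family without parameters or is a probability as in Lemma 4.7. The product of two families is a family of joint graphs.

Obtain $M$ from $R$ by replacing each probability factor by $1$, which is given by the family of empty prefixes. Then $M$ is a family without parameters and is finite on $\Pi$. There are finitely many inputs of each size. Hence Theorem 4.4(3), with the input vertices as special, gives $\sum_\sigma\zeta^{|\sigma|}M(\sigma)<\infty$ for some $\zeta>0$. By Theorem 4.4(2) we can find one by trying $\zeta=1,\frac12,\frac14,\dots$

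Before any limits in $\vec y$ are taken, the sum over $\sigma$ is effectively semialgebraic in $(\vec z,\vec y)$, again by Theorem 4.4(2). Its terms are bounded by $\zeta^{|\sigma|}M(\sigma)$, so each limit commutes with the sum. Limits are first-order definable over the reals. ∎

*Proof of Theorem 4.2.* In case (a), choose a rational $z>0$ small enough for all three products and compute the algebraic number

$$
S_{Q\cdot Q}(z)-2S_{Q\cdot Q'}(z)+S_{Q'\cdot Q'}(z)=\sum_{\sigma\in\Pi}z^{|\sigma|}\bigl(Q(\sigma)-Q'(\sigma)\bigr)^2 .
$$

It is zero exactly if $Q=Q'$ on $\Pi$. In case (b), it suffices to test $S_Q(z)=S_{Q'}(z)$.

In case (c), call a cell a *junction* if a variable points to it or it has at least two predecessor cells. With $g$ variables there are at most $2g$ junctions, since the path from each variable adds at most one merge point. The junctions cut the heap into list segments. Contracting each segment to one cell yields one of finitely many *shapes*. Each shape and each of its segments is MSO-definable, and an input is determined by its shape and segment lengths.

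Treat each shape separately and use one variable $z_i$ per segment. Distinct inputs then have distinct monomials. So $Q=Q'$ on that shape if and only if the convergent power series $S_Q$ and $S_{Q'}$ agree on a small box. This is a sentence about the reals. ∎

*Proof of Theorem 4.1, finite width.* For (2), only the $\mathsf{wp}$ and $\mathsf{ert}$ summands matter. By Theorem 4.4(3), a family without parameters is finite on $\Pi$ exactly if $\sum_\sigma z^{|\sigma|}W(\sigma)<\infty$ for some $z>0$. This is decidable by Theorem 4.4(2).

For (1), use the precondition $\{\sigma\}$. Test finiteness by (2), and then use $S_Q(z)=z^{|\sigma|}Q(\sigma)$. Claim (3) is Theorem 4.2(b) with $Q'=1$. ∎

*Proof of Theorem 4.3.* Let $\mu_\sigma$ and $\mu'_\sigma$ be the two subdistributions, and put $\langle\mu,\mu'\rangle=\sum_\tau\mu(\tau)\mu'(\tau)$. In a joint graph, all locations of both final states are represented by shared input vertices. By Lemma 2.2(2), equality of the two final states is therefore MSO-definable.

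Consequently $\langle\mu_\sigma,\mu_\sigma\rangle$, $\langle\mu_\sigma,\mu'_\sigma\rangle$ and $\langle\mu'_\sigma,\mu'_\sigma\rangle$ are given by families without parameters, and each is at most $1$. By Theorem 4.4 we can find a rational $z>0$ for which their generating functions converge, and compute

$$
\sum_{\sigma\in\Pi}z^{|\sigma|}\sum_\tau\bigl(\mu_\sigma(\tau)-\mu'_\sigma(\tau)\bigr)^2 .
$$

The programs are equivalent exactly if this number is zero. ∎

## 5 The Limits of Decidability

*Infinite width.* Seese [1991] proved that every class of graphs of unbounded treewidth has an undecidable MSO theory when quantification over edge sets is allowed.

*Proof of Theorem 4.1, infinite width.* Apply Seese's theorem to the undirected graphs underlying the prefix graphs of $c$ on $\Pi$. Given a sentence $\psi$ about them, construct the MSO sentence $\varphi$ saying that every prefix graph of the execution satisfies $\psi$. This event is measurable, and every prefix has positive probability. So $\psi$ belongs to the theory of the class if and only if $\Pr[c\models\varphi]=1$ on $\Pi$. ∎

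*Inequalities.* Theorem 4.2(a) cannot be extended from equations to inequalities.

**Proposition 5.1.** *For programs of finite joint width, it is undecidable whether $\mathsf{wp}[\![c]\!]([x=0])\le 1/2$ on $\Pi$.*

*Proof.* It is undecidable whether a probabilistic finite automaton with rational transition probabilities accepts some word with probability above $1/2$ [Paz 1971]. Let $\Pi$ describe lists that store one letter per cell. Let $c$ scan the list once while simulating the automaton, and finally set $x$ to $0$ exactly if it accepts. Placing the $i$-th iteration at the $i$-th cell shows, by Lemma 6.1 below, that the joint width is finite. ∎

*Equations under finite width alone.* We have not settled whether assumptions (a)–(c) in Theorem 4.2 can be dropped. A program of finite width can simulate a probabilistic pushdown automaton and compare its output with an input list. A positive answer would thus decide language equivalence of such automata. That problem is interreducible with multiplicity equivalence of context-free grammars [Forejt et al. 2014], which to our knowledge is open.

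## 6 Case Studies

A *layout* of a graph places its vertices on the nodes of a tree. An edge *visits* all nodes on the tree path between its ends. The *load* is the maximum, over all nodes, of the number of vertices placed there plus the number of edges visiting.

Fix a layout for each input in $\Pi$. Call a program *local* if, for some $b$, each of its prefix graphs has a layout of load at most $b$ that extends the layout of its input, possibly by attaching new subtrees.

**Lemma 6.1.** *Programs that are local for the same input layouts have finite joint width.*

*Proof.* A layout of load $b$ yields a tree decomposition with bags of size at most $b$. Into the bag of a node, put the vertices placed there and the sources of the edges visiting it. Two layouts that extend the same input layout combine into a layout of the joint graph, whose load is at most the sum of the two loads. ∎

Below, lists and trees serve as their own layouts, and idle steps go on a new path.

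### 6.1 Lossy List Reversal and List Extension

Each iteration of the lossy reversal accesses only the current cell, and we place its steps there. The program is local. Theorem 4.2 therefore decides the equation

$$
\mathsf{wp}[\![\mathtt{lossyReversal}]\!](\mathsf{len}(r,0))=\tfrac12\cdot\mathsf{len}(\mathit{hd},0)
$$

on all lists.

The list extension of Batz et al. [2019] prepends cells until a fair coin says stop. Each new cell is accessed only in the iteration that creates it, so the iterations can be placed along a new path. The theorem decides that the expected final length is $\mathsf{len}(x,0)+1$. For both programs, the original analysis proves the upper bound using an invariant.

### 6.2 Growing and Collecting a Tree

For the faulty garbage collector, place the steps of each recursive call at its argument, or at the parent if the argument is $0$. The program is local. Hence the equation

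$$
\mathsf{wp}[\![\mathtt{delete}]\!]([\mathsf{emp}])=(1-p)^{\mathsf{size}}
$$

is decided on all binary trees.

For Example 2, lay out both phases along the generated tree. The probability of an empty heap is the least nonnegative root of $t=\frac12+\frac12(1-p)t^2$, namely $1/(1+\sqrt p)$. Irrational values in Theorem 4.1 are thus unavoidable.

### 6.3 Randomized Splaying

An access to a randomized splay tree descends to a target and, depending on a coin, splays it to the root [Albers and Karpinski 2002]. Key comparisons can be written as MSO guards, which ask in which subtree the target lies.

In a recursive bottom-up implementation, each splay step accesses the target and at most two consecutive cells of the original search path. Placing the step at those cells shows that an access is local. So one can decide, over all trees, whether two such restructuring strategies produce the same distribution of trees, or the same expected path length. Amortized bounds for unboundedly many accesses are not covered.

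### 6.4 Programs with Several Stacks

A stack is a list whose cells are accessed only when pushed and popped. The prefix graphs of a multi-stack program thus arise from multiply nested words by replacing each vertex with boundedly many vertices.

Madhusudan and Parlato [2011] show that these words have bounded treewidth under the bounded-context, bounded-phase and ordered restrictions. Theorem 4.1 therefore gives exact MSO model checking for the probabilistic versions of all three models. Example 3 is the case of a single stack.

## 7 Related Work

To our knowledge, no earlier procedure decides exact expected values over all input heaps for a comparable class of probabilistic pointer programs.

*Quantitative separation logic.* Batz et al. [2022] reduce entailments in a $[0,1]$-valued fragment of QSL to classical separation logic. This automates the checking of verification conditions, including inequalities. Our procedures need no invariants and allow unbounded quantities, but they restrict the programs.

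*Probabilistic model checking.* Monotone polynomial systems and the theory of the reals were used for recursive programs without a heap by Esparza et al. [2004] and Etessami and Yannakakis [2009]. Winkler et al. [2022] treat visibly pushdown specifications of infinite runs. Li et al. [2022] go beyond pushdown systems to restricted tree stack automata, and Dal Lago et al. [2026] obtain algebraic generating functions for a class of higher-order programs. Each of these works treats a particular model. Algorithms tailored to a model can be far more efficient than ours, whose complexity is nonelementary, as is already the case for MSO on words.

*Treewidth in verification.* Execution graphs of bounded treewidth are due to Madhusudan and Parlato [2011], building on Courcelle [1990] and Seese [1991]. They decide whether an execution exists, for which any tree encoding will do. Probabilities require exactly one encoding, which we obtain from the definable tree decompositions of Bojańczyk and Pilipczuk [2016, 2022]. Decidable classes of non-probabilistic heap programs were given by Alur and Černý [2011] and Mathur et al. [2020].

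*Other ingredients.* Counting through unambiguous grammars goes back to Chomsky and Schützenberger [1963]. Deciding equality from an inclusion by counting is due to Semenov [1973]. Sums of squares were used to compare probabilistic automata by Cortes et al. [2007]. Comparing outputs through their origins follows Bojańczyk [2014]. Theorem 4.6 extends a consequence of McNaughton's theorem from infinite words to execution graphs.

## 8 Conclusion

Finite width characterizes the probabilistic pointer programs whose almost-sure MSO properties are decidable. For these programs, probabilities and expected values can be computed exactly. With finite joint width, exact specifications and in-place equivalence can be decided over all inputs.

Open directions include equations under finite width alone, efficient algorithms for local programs, and programs that compute with integers, such as array shuffling.

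## References

- S. Albers and M. Karpinski. 2002. Randomized splay trees: theoretical and experimental results. *Inf. Process. Lett.* 81.
- R. Alur and P. Černý. 2011. Streaming transducers for algorithmic verification of single-pass list-processing programs. *POPL*.
- K. Batz, B. L. Kaminski, J.-P. Katoen, C. Matheja, and T. Noll. 2019. Quantitative separation logic. *POPL*. arXiv:1802.10467.
- K. Batz, I. Fesefeldt, M. Jansen, J.-P. Katoen, F. Keßler, C. Matheja, and T. Noll. 2022. Foundations for entailment checking in quantitative separation logic. *ESOP*. arXiv:2201.11464.
- A. Blumensath, T. Colcombet, and C. Löding. 2008. Logical theories and compatible operations. In *Logic and Automata*.
- M. Bojańczyk. 2014. Transducers with origin information. *ICALP*.
- M. Bojańczyk and M. Pilipczuk. 2016. Definability equals recognizability for graphs of bounded treewidth. *LICS*.
- M. Bojańczyk and M. Pilipczuk. 2022. Optimizing tree decompositions in MSO. *Log. Methods Comput. Sci.* 18.
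- J. R. Büchi. 1962. On a decision method in restricted second order arithmetic. In *Logic, Methodology and Philosophy of Science*.
- N. Chomsky and M.-P. Schützenberger. 1963. The algebraic theory of context-free languages. In *Computer Programming and Formal Systems*.
- C. Cortes, M. Mohri, and A. Rastogi. 2007. $L_p$ distance and equivalence of probabilistic automata. *Int. J. Found. Comput. Sci.* 18.
- B. Courcelle. 1990. The monadic second-order logic of graphs I. *Inf. Comput.* 85.
- U. Dal Lago, G. Fiorillo, and P. Pistone. 2026. On higher-order probabilistic verification via the weighted relational model of linear logic. arXiv:2604.27986.
- J. Esparza, A. Kučera, and R. Mayr. 2004. Model checking probabilistic pushdown automata. *LICS*.
- K. Etessami and M. Yannakakis. 2009. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. *J. ACM* 56.
- V. Forejt, P. Jančar, S. Kiefer, and J. Worrell. 2014. Language equivalence of probabilistic pushdown automata. *Inf. Comput.* 237.
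- M. Hark, B. L. Kaminski, J. Giesl, and J.-P. Katoen. 2020. Aiming low is harder. *POPL*.
- R. Iosif, A. Rogalewicz, and J. Šimáček. 2013. The tree width of separation logic with recursive definitions. *CADE*.
- I. Kříž and R. Thomas. 1991. The Menger-like property of the tree-width of infinite graphs. *J. Combin. Theory B* 52.
- G. Li, A. Murawski, and L. Ong. 2022. Probabilistic verification beyond context-freeness. *LICS*.
- P. Madhusudan and G. Parlato. 2011. The tree width of auxiliary storage. *POPL*.
- U. Mathur, A. Murali, P. Krogmeier, P. Madhusudan, and M. Viswanathan. 2020. Deciding memory safety for single-pass heap-manipulating programs. *POPL*.
- R. McNaughton. 1966. Testing and generating infinite sequences by a finite automaton. *Inf. Control* 9.
- A. Paz. 1971. *Introduction to Probabilistic Automata*. Academic Press.
- D. Seese. 1991. The structure of the models of decidable monadic theories of graphs. *Ann. Pure Appl. Logic* 53.
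- A. L. Semenov. 1973. Algorithmic problems for power series and context-free grammars. *Soviet Math. Dokl.* 14.
- S. Shelah. 1975. The monadic theory of order. *Ann. of Math.* 102.
- A. Tarski. 1951. *A Decision Method for Elementary Algebra and Geometry*. University of California Press.
- J. W. Thatcher and J. B. Wright. 1968. Generalized finite automata theory with an application to a decision problem of second-order logic. *Math. Syst. Theory* 2.
- C. Thomassen. 1989. Configurations in graphs of large minimum degree, connectivity, or chromatic number. *Ann. New York Acad. Sci.* 555.
- T. Winkler, C. Gehnen, and J.-P. Katoen. 2022. Model checking temporal properties of recursive probabilistic programs. *FoSSaCS*.

## A Appendix to Section 2

### Proof of Lemma 2.2 (Definability)

*The order.* A simple path from the root of an input is determined by its sequence of edge types. It can be coded by one vertex set per type, containing the vertices at which the path takes that type. Two such paths are compared lexicographically at the first vertex where they part or one of them ends. This is expressible in MSO.

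Every input vertex has a least simple path leading to it, and distinct vertices have distinct least paths. Order the input vertices accordingly. Put the steps after them in temporal order, and in a joint graph put the second execution last.

*Candidates.* Call a finite graph a *candidate* if it satisfies the following conditions.

- Its non-step vertices form an input, and $\mathsf{next}$ is a simple path from the root through all steps. Variable and field edges occur only within the input.
- $\mathsf{ret}$ is the well-nested matching of calls and returns. That is, it is injective and leads from calls to later returns, every return is matched, no two edges cross, and no unmatched call lies inside a matched pair.
- The labels follow the control flow from the initial program point. After a return, control resumes behind the matching call.
- $\mathsf{acc}$ is injective and leads forward in time. Its targets are exactly the successful reads, writes and frees. Its sources are input cells, allocations, or such targets.

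All these conditions are expressible in MSO.

*Values.* A *slot* is a pair $(v,x)$, standing for variable $x$ after $v$, or a pair $(v,f)$, standing for field $f$ of the cell that originates or is accessed at $v$, again after $v$. The root carries the initial variable slots.

In a candidate, the labels and edges determine for each slot either its value directly or one earlier slot from which it is copied. Direct values are constants or origins, and they arise from the input, from allocations and from constants in the program. Copies are made as follows:

- unchanged variables, assigned or stored variables, and procedure arguments come from the $\mathsf{next}$-predecessor;
- the caller's local variables at a return come from the vertex preceding the matching call;
- the result of a read, and every unchanged field, come from the $\mathsf{acc}$-predecessor.

Following copies backwards is reachability in finitely many copies of the vertex set. Thus "this slot holds this constant or origin" is MSO-definable.

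The state after step $t$ is now definable. Its variables are given by the slots $(t,x)$. An origin is allocated if it is not later than $t$ and its $\mathsf{acc}$-chain contains no free up to $t$. Its fields are given by the last vertex of that chain up to $t$. Substituting these definitions into $\varphi$ gives $\varphi^*$.

*Prefix graphs.* Require of a candidate that every step agrees with the state before it. Guards must have their recorded outcome. An access must fault exactly if its operand is not an allocated location. The $\mathsf{acc}$-chain through a successful access must start at the value of its operand.

Every prefix graph satisfies these requirements. Conversely, suppose that a candidate satisfies them. The chain starting at an origin then contains exactly the successful accesses to that cell, in temporal order. So the $\mathsf{acc}$-predecessor of an access is the latest earlier access to the same cell, or its origin. Induction on the number of steps shows that the defined states are the actual states, and that the candidate is a prefix graph.

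Joint graphs are defined by imposing these conditions on each of the two executions. ∎

## B Appendix to Section 4

### B.1 Proof of Theorem 4.4 (Summation)

An *elimination forest* of a finite graph is a rooted forest on its vertices in which the ends of every edge are comparable in the ancestor order. The *interface* $I(v)$ is the set of proper ancestors of $v$ that are adjacent to $v$ or to a descendant of $v$. The *width* of the forest is $\max_v|I(v)|$.

If $u$ is the parent of $v$, then $I(v)\subseteq I(u)\cup\{u\}$. The sets $I(v)\cup\{v\}$ form a tree decomposition, so a forest of width at most $k$ certifies treewidth at most $k$.

We use the following theorem of Bojańczyk and Pilipczuk [2016, 2022].

> For every $k$ there is an MSO transduction from incidence structures of graphs to rooted tree decompositions such that every output is a decomposition of the input graph of width at most $k$, and every graph of treewidth at most $k$ has an output.

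Such a transduction guesses finitely many set parameters and defines its output by MSO formulas in finitely many copies of the input. For our graphs, sets of edges are coded by sets of vertices.

**Step 1: A canonical elimination forest.** Given an output decomposition, let $\mathrm{top}(v)$ be the highest bag containing $v$. Declare $u$ to be an ancestor of $v$ if $\mathrm{top}(u)$ is a proper ancestor of $\mathrm{top}(v)$, or if the two bags coincide and $u\le v$ in the definable order. Adjacent vertices share a bag, so this is an elimination forest.

Let $u\in I(v)$. Then $u$ shares a bag with $v$ or a descendant of $v$, and that bag lies at or below $\mathrm{top}(v)$. Since $\mathrm{top}(u)$ lies at or above $\mathrm{top}(v)$, the vertex $u$ belongs to $\mathrm{top}(v)$. Hence the width is at most $k$.

This ancestor relation is defined in the graph by an MSO formula $\delta_0(u,v,\vec Z)$, where $\vec Z$ are the parameters. The linear order on vertices induces a definable lexicographic order on tuples of sets. Select the least $\vec Z$ for which $\delta_0$ defines an elimination forest of width at most $k$. This gives a formula $\delta(u,v)$ without parameters that defines such a forest in every member of $\mathcal C_k$.

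Let $\theta_\delta$ be the MSO sentence saying that $\delta$ defines an elimination forest of width at most $k$. Whether $\theta_\delta$ holds throughout $\mathcal C_k$ is decidable [Courcelle 1990]. So a suitable $\delta$ can be found by enumeration. A member of $\mathcal C$ belongs to $\mathcal C_k$ exactly if it satisfies $\theta_\delta$. This proves (1).

**Step 2: A unique encoding.** For $G\in\mathcal C_k$, take the forest defined by $\delta$ and order siblings and roots by $\le$. Name the members of each interface by their order from top to bottom. Label each vertex $v$ with

- its label in $G$ and the number $|I(v)|$,
- the types and directions of the edges between $v$ and $I(v)\cup\{v\}$, and
- the inclusion of $I(v)$ into $I(u)\cup\{u\}$, if $v$ has a parent $u$.

This yields an ordered forest $\mathrm{enc}(G)$ over a finite alphabet, which depends only on the isomorphism type of $G$.

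Conversely, every forest $T$ over this alphabet defines a structure $\mathrm{val}(T)$ on the same vertices. Names are resolved by following the recorded inclusions upwards, and names that cannot be resolved give no edge. The structure $\mathrm{val}(T)$ is MSO-definable in $T$, and $\mathrm{val}(\mathrm{enc}(G))=G$.

Let $L$ be the set of forests $T$ such that $\mathrm{val}(T)\in\mathcal C_k$ and the ancestor order, sibling order and labels of $T$ are those of $\mathrm{enc}(\mathrm{val}(T))$. All these conditions concern relations on the same vertex set, so $L$ is MSO-definable. The map $\mathrm{enc}$ is a bijection from the isomorphism types in $\mathcal C_k$ onto $L$, and it preserves weights.

**Step 3: Polynomial equations.** Represent forests as binary trees by first child and next sibling. Compute a deterministic bottom-up tree automaton for $L$ [Thatcher and Wright 1968], and delete all states that occur in no accepting run. Let $r_0$ be the state of the empty tree.

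Let $x_r\in[0,\infty]$ be the total weight of the trees that evaluate to $r$. By determinism, $\vec x$ is the least solution of

$$
x_r=[r=r_0]+\sum_{a(r',r'')\to r}w_a\,x_{r'}\,x_{r''},
$$

where $w_a$ is the weight of the graph label contained in $a$. Indeed, the $n$-th iterate from zero sums the trees of height below $n$. Write this system as $\vec x=P(\vec x)$.

All weights are positive and all states are useful. So the total weight $\sum_{r\text{ accepting}}x_r$ is finite exactly if all $x_r$ are finite. It is therefore at most a real number $u$ if and only if

$$
\exists\,\vec x\in\mathbb R_{\ge0}^{\,\mathrm{states}}:\quad P(\vec x)\le\vec x\ \ \text{and}\ \sum_{r\text{ accepting}}x_r\le u .
$$

This proves (2).

**Step 4: Exponential growth.** Consider an accepted binary tree with $n\ge1$ special nodes. Call the special nodes and their pairwise least common ancestors *principal*. There are fewer than $2n$ of them. They cut the tree into at most $4n$ possibly empty *pieces*. Each piece is a tree or a context with one hole, and it contains no special node.

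The *skeleton* records the arrangement and labels of the principal nodes, together with the states at the root and the hole of each piece. There are at most $C^n$ skeletons, for a constant $C$.

The total weight of the trees with a given skeleton is a product. It has one factor for each principal node. It also has one factor for each piece, namely the total weight of all pieces with the prescribed states. For a skeleton of an accepted tree all factors are positive, and their product is at most $a_n<\infty$. Hence all factors are finite. They come from a fixed finite set, so $a_n\le C_1^n$ for a constant $C_1$ and all $n\ge1$. This proves (3). ∎

### B.2 Proof of Theorem 4.6 (Weak Quantifiers Suffice)

Let $G$ be an execution graph whose prefix graphs have treewidth at most $k$, and put $K=4(k+1)$. For a finite vertex set $A$, let $\partial A$ be the set of edges with exactly one end in $A$.

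**Step 1: Small cuts exist.** We claim that every $V_t$ is contained in a finite set $A$ with $|\partial A|\le K$.

A graph has a tree decomposition of width at most $k$ if all its finite subgraphs do [Thomassen 1989; Kříž and Thomas 1991]. Take such a decomposition of $G$ and a finite subtree $T_0$ whose bags cover $V_t$. Let $U$ be the union of the bags of $T_0$.

Since $U$ is finite and the steps form a path, one component $D$ of $G-U$ contains all but finitely many vertices. The bags meeting $D$ form a connected subtree disjoint from $T_0$. Every neighbor of $D$ outside $D$ lies in $U$, so it occurs both in that subtree and in $T_0$. It therefore lies in the bag of $T_0$ closest to that subtree.

Thus $D$ has at most $k+1$ outside neighbors. It consists of steps, so each of these neighbors has at most four edges joining it to $D$. The complement $A$ of $D$ is as claimed.

**Step 2: Canonical nested cuts.** Cut sizes are submodular:

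$$
|\partial(A\cap B)|+|\partial(A\cup B)|\le|\partial A|+|\partial B| .
$$

Hence the finite supersets of $V_t$ that minimize $|\partial A|$ are closed under intersection, and there is a least one, $A_t$. By Step 1, $|\partial A_t|\le K$.

Let $t\le t'$. Since $A_t\cup A_{t'}\supseteq V_{t'}$, we have $|\partial(A_t\cup A_{t'})|\ge|\partial A_{t'}|$. Submodularity gives $|\partial(A_t\cap A_{t'})|\le|\partial A_t|$. So $A_t\cap A_{t'}$ is a minimizer for $t$, and $A_t\subseteq A_{t'}$.

Let $B_0\subsetneq B_1\subsetneq\cdots$ be the distinct sets among the $A_t$, and put $B_{-1}=\emptyset$. These sets exhaust $G$. Their definition quantifies only over finite sets and compares cut sizes only up to $K$. Therefore "$B$ is one of the $B_j$" is expressible in weak MSO. So is the linear order of Lemma 2.2, which we use to number the at most $K$ edges of each $\partial B_j$ by source and type.

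**Step 3: The graph as an infinite word.** Let $H_j$ be the finite graph induced by $B_j\setminus B_{j-1}$, with the following additional labels.

- For each numbered edge of $\partial B_{j-1}$ or $\partial B_j$ with an end in $H_j$, that end is marked with the cut concerned and the number, type and direction of the edge.
- Every vertex records the pairs $(i,i')$ for which the $i$-th edge of $\partial B_{j-1}$ is the $i'$-th edge of $\partial B_j$.

Consider the disjoint union of the $H_j$, equipped with the preorder that compares indices. The graph $G$ is defined in this structure by fixed MSO formulas. An edge between different layers is recovered by following its number through the layers in between.

The composition theorem for generalized sums [Shelah 1975; see Blumensath et al. 2008] states the following.

> For every MSO sentence about such an ordered sum, one can compute a quantifier rank $m$ and an MSO sentence $\chi$ about infinite words such that the sum satisfies the sentence if and only if the sequence of rank-$m$ MSO types of its summands satisfies $\chi$.

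Apply it to the translation of $\varphi$. By the theorems of Büchi [1962] and McNaughton [1966], we can compute a deterministic Muller automaton for $\chi$. Thus $G\models\varphi$ exactly if this automaton accepts the sequence of types of $H_0,H_1,\dots$

**Step 4: Acceptance in weak MSO.** Given $B_j$, the finite graph $H_j$ and its labels are weakly definable, and hence so is its type. The state of the automaton after reading the types of $H_0,\dots,H_j$ is weakly definable too. It suffices to guess a coloring of the finite set $B_j$ by states that is constant on each layer and follows the transitions from the initial state.

A state occurs infinitely often exactly if every finite set is contained in some $B_j$ after which the automaton is in that state. The Muller condition is a Boolean combination of these weak MSO sentences. The construction depends only on $c$, $k$ and $\varphi$. ∎
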